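\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\sA{\mathbf A}
\newcommand\sB{\mathbf B}
\newcommand\sM{\mathbf M}
\newcommand\sN{\mathbf N}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cR{\mathcal R}
\newcommand\ob{\overline}
\DeclareMathOperator\Arg{Arg}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\pow{pow}
\DeclareMathOperator\enc{enc}
\DeclareMathOperator\dec{dec}

\title{The first-order theory of terms\\ modulo finite variant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the algebra of ground terms modulo any finite convergent rewrite system with the finite variant property
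has a decidable and stable first-order theory. The rules need not be left-linear, and function symbols may be
commutative. We also prove decidability for finite variant presentations over abelian groups and exclusive-or. It
follows that the full first-order theory of the Dolev--Yao message algebra with encryption, exclusive-or, and
Diffie--Hellman exponentiation is decidable, and so is the theory of the natural numbers with bitwise exclusive-or
and~$2^x$.
\end{abstract}

\section{Introduction}

The \emph{initial algebra} $T(\Sigma)/\cE$ of a set of equations~$\cE$ consists of the ground terms of the
signature~$\Sigma$, taken up to provable equality. It is the intended model of a data type specified by~$\cE$, and it
serves as the algebra of messages in the symbolic analysis of cryptographic protocols. A basic problem in the theory of
disunification~\cite{comon-survey} is to determine for which~$\cE$ this algebra has a decidable first-order theory.

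Mal'cev~\cite{malcev} proved decidability when the equations only permute the arguments of function symbols. This was
extended to quasi-free theories by Comon~\cite{comon-qf}, and to \emph{shallow} theories, whose variables occur at
depth at most one, by Comon, Haberstrau, and Jouannaud~\cite{chj}. Some further varieties, such as quasigroups, were
treated by Shabunin~\cite{shab1,shab2}; for recent work on free term algebras and ground equations,
see~\cite{cjks,jkk}. On the negative side, Treinen~\cite{treinen} showed that one associative-commutative operation
together with free function symbols has an undecidable theory. Thus, a finitary unification algorithm is not enough.

Shallowness already fails for the decryption law $\dec(\enc(x,y),y)=x$. The standard class that accommodates such laws
consists of the rewrite systems with the \emph{finite variant property} of Comon-Lundh and Delaune~\cite{cld,esm}: the
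normal forms of the instances of a term fall into finitely many patterns. The general decision procedures available
for the initial algebras of these systems concern satisfiability of quantifier-free formulas; see
Meseguer~\cite{meseguer} and Guti\'errez and Meseguer~\cite{gm}, who assume a compactness property of the constructors,
and the earlier narrowing procedures of Fern\'andez~\cite{fernandez}. For left-linear rules without background axioms,
the normal forms are a regular tree language, and quantifiers can be handled by a theorem of Comon and Delor~\cite{cd}.
For arbitrary rules, Dauchet, Caron, and Coquid\'e~\cite{dcc} decide the theory of the unary reducibility predicates,
which does not include equations between terms. When free symbols are combined with an abelian group operation, the
methods of Baader and Schulz~\cite{bs95,bs98} address existential sentences and positive sentences. As far as we know,
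decidability of the full theory has remained open both for finite variant systems and for exclusive-or with free
function symbols.

We answer both questions affirmatively. In Section~\ref{sec:perm}, we show that the ground normal forms of any finite
rewrite system, modulo permutations of arguments, are completely axiomatized by their evident local properties and
structural induction. Consequently, the initial algebra of every finite variant system has a decidable and stable
theory (Theorem~\ref{thm:perm}). Section~\ref{sec:add} proves decidability for finite variant presentations over
abelian groups, exclusive-or, and exclusive-or with a homomorphism (Theorem~\ref{thm:add}). There we require that no
rule has a group operation at the root of its left-hand side, and that the groups of normal forms have infinite rank.
By Treinen's theorem, groups cannot be replaced with commutative semigroups even if there are no rules.
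Section~\ref{sec:appl} applies the results to free algebras, to cryptographic messages, and to
$\langle\mathbb N,\oplus,2^x\rangle$.

Both proofs are back-and-forth arguments. Matching the downward closures of tuples, and rebuilding a finite
configuration after its boundary elements have been replaced, is the technique used by Je\v r\'abek~\cite{jerabek} for
hereditarily bounded sets; we employ it in Lemma~\ref{lem:ext1}. Irreducibility constraints prevent us from choosing the
boundary elements freely. We obtain them from an inductive invariant supplied by Hilbert's basis theorem, a device
known from the analysis of polynomial programs and transducers~\cite{mos,smk}. In the presence of groups, downward
closures are too small, and we use a linear analogue of the confined configurations of Hall~\cite{hall}, which play a
similar role in the model theory of free projective planes~\cite{hp}.

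\section{Presentations and normal forms}\label{sec:pres}

We split an equational theory into background axioms and rewrite rules. Two kinds of background axioms are allowed.

\begin{Def}\label{def:base}
Let $F$ be a finite set of \emph{free symbols}, each $f\in F$ being equipped with a group $P_f$ of sort-preserving
permutations of its argument places. A \emph{base theory} $\cB$ in a signature $\Sigma\supseteq F$ is one of the
following.
\begin{itemize}
\item A \emph{permutative} base has one sort, $\Sigma=F$ contains a constant, and $\cB$ consists of the equations
$f(\ob x)=f(\pi\ob x)$ for $f\in F$, $\pi\in P_f$.
\item An \emph{additive} base has finitely many sorts~$s$, each with a ring $\Lambda_s$ of the form $\mathbb Z$,
$\mathbb F_p$, or $\mathbb F_p[\eta]$. The symbols outside $F$ are $+,-,0$ on each sort, and a unary $\eta$ where
appropriate. The axioms are the equations $f(\ob x)=f(\pi\ob x)$, and equations making each sort $s$ a
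$\Lambda_s$-module.
\end{itemize}
We put $\sM=T(\Sigma)/\cB$. An \emph{atom} is an element of the form $f(\ob a)$ with $f\in F$, and the entries of
$\ob a$ are its \emph{arguments}.
\end{Def}

Structures are written in bold, and their domains in italics. The algebra $\sM$ can be built in $\omega$ stages,
starting from the empty set or the zero modules. At each stage we adjoin a new element, or a new basis vector, for every
$f\in F$ and every $P_f$-orbit of tuples on which $f$ is still undefined. Recursion on stages shows that the union is
initial. Hence:
\begin{itemize}
\item[(M1)] For $f,g\in F$, we have $f(\ob a)=g(\ob b)$ iff $f=g$ and $\ob b\in P_f\ob a$.
\item[(M2)] In the permutative case, all elements are atoms. In the additive case, the atoms of sort~$s$ form a basis
of~$M_s$. The \emph{support} of~$a$ is $\{a\}$, or the set of atoms with a nonzero coefficient in~$a$, respectively.
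\item[(M3)] The atoms have a well order in which each atom is greater than all members of the supports of its arguments.
\end{itemize}

\begin{Def}\label{def:fv}
Let $\cR$ be a finite set of rules $l\to r$, where $l,r$ are $\Sigma$-terms and the root of $l$ is in~$F$. A
\emph{redex} is a value in~$\sM$ of a left-hand side under some assignment. By recursion, an atom is \emph{irreducible}
if it is not a redex and its arguments are irreducible, and an element is irreducible if all atoms in its support are.
Let $N$ be the set of irreducible elements.

Let $\cE$ consist of $\cB$ and the equations $l=r$ for $l\to r\in\cR$. We call $(\cB,\cR)$ a \emph{finite variant
presentation} if:
\begin{itemize}
\item[(V1)] Every element of $\sM$ is $\cE$-equivalent to exactly one element of~$N$.
\item[(V2)] For each $f\in F$, there is a finite set $V_f$ of consequences $f(\ob s(\ob z))=t(\ob z)$ of~$\cE$ such that
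for every $\ob a\in N$, some $b\in N$ satisfies $\sM\models\delta_f(\ob a,b)$, where
\[\delta_f(\ob x,y)=\bigvee_{(f(\ob s)=t)\in V_f}\exists\ob z\,\bigl(\ob x=\ob s(\ob z)\land y=t(\ob z)\bigr).\]
\end{itemize}
\end{Def}

Over a permutative base, this includes the usual notion. Recall from~\cite{esm} that a system convergent modulo~$\cB$
has the finite variant property if for each term~$t$ there are finitely many substitutions~$\theta$ such that, for every
normalized substitution~$\sigma$, one of these $\theta$ and some~$\tau$ satisfy $\sigma=_\cB\theta\tau$ on the
variables of~$t$ and $(t\sigma){\downarrow}=_\cB((t\theta){\downarrow})\tau$. Convergence gives~(V1), and the variants
of the terms $f(\ob x)$ give~(V2).

\begin{Lem}\label{lem:interp}
For a finite variant presentation, $T(\Sigma)/\cE$ is isomorphic to the algebra on~$N$ in which the graph of $f\in F$ is
$\{(\ob a,b)\in N:\sM\models\delta_f(\ob a,b)\}$, and the module operations, if any, are inherited from~$\sM$.
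\end{Lem}
\begin{proof}
The quotient map is bijective on~$N$ by~(V1), and $N$ is a submodule in the additive case. If $\delta_f(\ob a,b)$ holds,
then $f(\ob a)=_\cE b$. For $\ob a\in N$, such a $b\in N$ exists by~(V2), and it is unique by~(V1).
\end{proof}

It therefore suffices to decide the theory of a rich enough structure on~$N$. This can be done for arbitrary rules,
without assuming (V1) or~(V2).

\section{Completeness of induction}\label{sec:perm}

Throughout this section, $\cB$ is permutative and $N\ne\varnothing$. We first fix the structure on~$N$ and a class of
formulas that only inspect subterms.

\begin{Def}\label{def:test}
Let $\sN$ be the relational structure on $N$ with the relations $y\doteq f(\ob x)$, $f\in F$, obtained by restricting
the graphs of the operations of~$\sM$. In any structure for this language, $f(\ob a)$ is \emph{defined} if
$b\doteq f(\ob a)$ for some~$b$. The entries of $\ob a$ are then arguments of~$b$, and the \emph{descendants} of $b$ are
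the elements reached from~$b$ by passing to an argument one or more times.

A \emph{test} is a formula built from $\top$, $\bot$, and equations $u=v$ and $u=c$, where $u,v$ are variables and
$c\in N$, by means of $\land$, $\lor$, and guarded quantifiers
\[\exists\ob z\,\bigl(u\doteq f(\ob z)\land\varphi\bigr),\]
where $\ob z$ are distinct new variables. Free variables have \emph{level}~$0$, and the level of $\ob z$ is one more
than that of~$u$. In an \emph{$n$-test}, the variable $u$ of every guard has level less than~$n$.
\end{Def}

For each $f\in F$, there is a test $\rho_f(\ob x)$ without constants which expresses in~$\sN$ that $f(\ob x)$ is a
redex. It has one disjunct for each left-hand side $f(\ob l)$ and $\pi\in P_f$. The disjunct decomposes $\pi\ob x$
along~$\ob l$, and equates the positions occupied by the same variable of~$\ob l$.

\begin{Def}\label{def:T}
The theory $T$ has the following axioms.
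\begin{itemize}
\item[(T1)] Each relation $y\doteq f(\ob x)$ is the graph of a partial function, and these functions have disjoint
ranges. If $y\doteq f(\ob x)$, then $y\doteq f(\ob x')$ iff $\ob x'\in P_f\ob x$.
\item[(T2)] No element is its own descendant (one axiom for each length of a cycle).
\item[(T3)] $f(\ob x)$ is defined iff $\neg\rho_f(\ob x)$.
\item[(T4)] For each formula $\varphi(x)$,
\[\bigwedge_{f\in F}\forall\ob x,y\,\Bigl(y\doteq f(\ob x)\land\bigwedge_i\varphi(x_i)\to\varphi(y)\Bigr)
  \to\forall x\,\varphi(x).\]
\end{itemize}
\end{Def}

These axioms hold in~$\sN$. In any $\sA\models T$, every element is a value of some~$f$ by~(T4). Moreover, $\sN$ embeds
in~$\sA$ by evaluating terms. Indeed, let $f(\ob a)\in N$, and assume that all smaller elements of~$N$ have been
embedded. They form a set closed under arguments in both structures, so $\rho_f(\ob a)$ fails in~$\sA$. Thus
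$f(\ob a)$ is defined in~$\sA$, and its value is new by~(T1). We identify $\sN$ with its image. By the same reasoning,
$N$ is closed under the partial operations of~$\sA$. Its elements are definable, which gives meaning to the constants in
tests.

\begin{Lem}\label{lem:subst}
For each test $\theta(x,\ob y)$ and $f\in F$, there is a test $\theta^f(\ob x,\ob y)$ such that
\[T\vdash x\doteq f(\ob x)\to\bigl(\theta(x,\ob y)\leftrightarrow\theta^f(\ob x,\ob y)\bigr).\]
If $\ob y$ is empty and $\theta$ is an $n$-test, then $\theta^f$ can be taken to be an $n$-test.
\end{Lem}
\begin{proof}
We first remove $x$ from equations. Replace $x=x$ with~$\top$. Replace $x=c$ with $\bigvee_{\pi\in P_f}\ob x=\pi\ob c$ if
$c=f(\ob c)$, and with $\bot$ if $c$ has a different root. For another variable~$u$, replace $x=u$ and $u=x$ with
$\exists\ob z\,(u\doteq f(\ob z)\land\ob z=\ob x)$. If $\ob y$ is empty, the guards force $u$ to be a descendant of~$x$,
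so by~(T2) we may use $\bot$ instead.

Next, replace each subformula $\exists\ob z\,(x\doteq g(\ob z)\land\varphi(\ob z))$ with
$\bigvee_{\pi\in P_f}\varphi(\pi\ob x)$ if $g=f$, and with $\bot$ otherwise. The replacements are correct by~(T1). When
$\ob y$ is empty, they introduce no guards and increase no levels.
\end{proof}

The next lemma is where induction does its work. It states that $N$ is dense in every model, if tests are regarded as
closed conditions.

\begin{Lem}\label{lem:dense}
Let $\sA\models T$, let $\theta(\ob x,\ob y)$ be a test, and let $\ob a,\ob b\in A$. If
$\sA\models\neg\theta(\ob a,\ob b)$, then $\sA\models\neg\theta(\ob a',\ob b)$ for some $\ob a'\in N$.
\end{Lem}
\begin{proof}
Fix $n$ such that $\theta$ and all $\rho_f$ are $n$-tests. Let $\Phi$ be the set of $n$-tests in one variable that hold
at all elements of~$N$, and let $D\supseteq N$ be the set of elements of~$A$ that satisfy every member of~$\Phi$.

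\emph{Claim 1: The lemma holds for all $n$-tests, provided that $\ob a\in D$.}
We can replace the entries of $\ob a$ one at a time, treating the others as parameters. So let $\psi(x,\ob y)$ be an
$n$-test, $a\in D$, and $\neg\psi(a,\ob b)$. The bound variables of $\psi$ that descend from~$\ob y$ have only finitely
many possible values once $\ob y=\ob b$ is fixed. Expand their quantifiers into finite disjunctions, and replace
equations between two elements of~$A$ with their truth values. The result is an $n$-test in~$x$, except that it may
contain equations $u=c$ with $c\in A\smallsetminus N$. Replace these with~$\bot$ to obtain an $n$-test $\varphi(x)$.

By positivity, $\varphi(x)$ implies $\psi(x,\ob b)$. The two are equivalent for $x\in N$, as all descendants of such
an~$x$ are in~$N$. Since $\varphi(a)$ fails and $a\in D$, we have $\varphi\notin\Phi$. Thus $\varphi$ fails at some
$a'\in N$, and so does $\psi(x,\ob b)$.

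\emph{Claim 2: $D$ is definable without parameters.}
Unfold each $a\in A$ into a tree of depth at most~$n$. The root is labelled~$a$. A node of depth less than~$n$ with label
$b$ is marked with the symbol $f$ such that $b\doteq f(\ob c)$, and its children are labelled by one such
tuple~$\ob c$. Forgetting the labels, but not the marks, leaves one of finitely many \emph{shapes}.

For elements of a fixed shape~$t$, a guarded quantifier of an $n$-test amounts to $\bot$ or to a disjunction over $P_f$ of
arrangements of the children of a node. Hence an $n$-test $\varphi$ amounts to a positive Boolean combination, depending
only on $\varphi$ and~$t$, of equations between two labels or between a label and a constant. Regard the set $A$ as a
subset of some field~$K$. This combination then defines an algebraic subset $Z_{\varphi,t}$ of~$K^{d}$, where $d$ is the
number of nodes of~$t$. By Hilbert's basis theorem, $\bigcap_{\varphi\in\Phi}Z_{\varphi,t}$ equals a finite
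subintersection. As there are finitely many shapes, a finite subset of $\Phi$ defines~$D$. The constants in it are
definable.

\emph{Claim 3: If $\ob c\in D$ and $b\doteq f(\ob c)$, then $b\in D$.}
Suppose that $\varphi\in\Phi$ fails at~$b$. By Lemma~\ref{lem:subst} and~(T3), the $n$-test $\rho_f\lor\varphi^f$ fails
at~$\ob c$. By Claim~1, it fails at some $\ob c'\in N$. Then $f(\ob c')$ is defined, belongs to~$N$, and
falsifies~$\varphi$, contrary to $\varphi\in\Phi$.

Claims 2 and~3 and axiom~(T4) give $D=A$, so Claim~1 proves the lemma.
\end{proof}

Call a subset of a model of~$T$ \emph{closed} if it includes~$N$ and is closed under arguments. An isomorphism between
closed sets fixes $N$ pointwise, and therefore preserves the truth values of tests.

\begin{Lem}\label{lem:ext1}
Let $\sA,\sB\models T$, where $\sB$ is $\aleph_1$-saturated. Let $X\subseteq C\subseteq A$ and $Y\subseteq B$ be
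countable closed sets. Every isomorphism $h\colon X\to Y$ extends to an isomorphism of $C$ onto a closed subset of~$B$.
\end{Lem}
\begin{proof}
It suffices to find an injective homomorphism $C\to B$ extending~$h$. Indeed, each element of~$C$ is a value of some $f$
at a tuple from~$C$, so (T1) implies that such a map is an isomorphism onto a closed set. By saturation, it is enough to
find, for every finite $C_0\subseteq C$, an injective homomorphism $g\colon C_0\to B$ that agrees with $h$ on
$C_0\cap X$.

List $C_0$ without repetitions as $\ob a,\ob u,w_1,\dots,w_k$. Here $\ob a$ lists $C_0\cap X$, and $\ob u$ lists the
elements of $C_0\smallsetminus X$ with an argument outside~$C_0$. By~(T2), the remaining elements can be ordered so that
$w_i\doteq f_i(\ob c_i)$ for a tuple $\ob c_i$ of earlier entries of the list.

Use the entries of the list also as names of variables. Let $\theta_k$ be the disjunction of all equations between two
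different entries. For $i=k,\dots,1$, let $\theta_{i-1}$ be the disjunction of $\rho_{f_i}(\ob c_i)$ and the test
obtained from $\theta_i$ by substituting $f_i(\ob c_i)$ for~$w_i$ as in Lemma~\ref{lem:subst}. In any model of~$T$,
the formula $\neg\theta_0(\ob a,\ob u)$ says that $w_1,\dots,w_k$ can be computed successively from $\ob a,\ob u$, and
that the resulting list has no repetitions.

This formula holds in~$\sA$. By Lemma~\ref{lem:dense}, $\sA\models\neg\theta_0(\ob a,\ob v)$ for some
$\ob v\in N\subseteq X$. Thus $\sB\models\neg\theta_0(h(\ob a),\ob v)$. Let $g$ map $\ob a$ to $h(\ob a)$, $\ob u$
to~$\ob v$, and each $w_i$ to its value computed in~$\sB$. Then $g$ is injective. If $b\doteq f(\ob c)$ holds
within~$C_0$, then either $b,\ob c\in X$, or $b=w_i$, $f=f_i$, and $\ob c\in P_f\ob c_i$ for some~$i$. In both cases,
$g$ preserves the relation.
\end{proof}

\begin{Thm}\label{thm:T}
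The theory $T$ is complete and stable. In particular, $\Th(\sN)$ is decidable, uniformly in $(\cB,\cR)$.
\end{Thm}
\begin{proof}
Any two models of $T$ have $\aleph_1$-saturated elementary extensions. Every countable set is contained in a countable
closed set. Thus, by Lemma~\ref{lem:ext1}, the isomorphisms between countable closed subsets of the extensions form a
back-and-forth system, which contains the identity on~$N$. It follows that $T$ is complete, and that all isomorphisms
between closed sets are elementary maps. Since the axioms are computable from $(\cB,\cR)$, we can decide a sentence by
searching for a proof of it or of its negation.

Let $\sA\models T$ have size at most $2^{\aleph_0}$. The set $A$ is closed in every elementary extension. The type of an
element $c$ over~$A$ is therefore determined by the countable structure consisting of $c$ and its descendants, with $c$
and the members of~$A$ in it named. There are at most $2^{\aleph_0}$ such structures up to isomorphism, so $T$ is
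stable.
\end{proof}

\begin{Thm}\label{thm:perm}
There is an algorithm which, given a finite variant presentation over a permutative base and a first-order sentence,
decides whether the sentence holds in $T(\Sigma)/\cE$. The theory of this algebra is stable.
\end{Thm}
\begin{proof}
If $\ob a,b\in N$ and $\sM\models\ob a=\ob s(\ob c)\land b=t(\ob c)$, then the values of all subterms of $\ob s$ and~$t$
lie in~$N$. Hence the restriction of $\delta_f$ to $N$ is definable in~$\sN$, by introducing a variable for each subterm.
Now apply Lemma~\ref{lem:interp} and Theorem~\ref{thm:T}.

The sets $V_f$ need not be part of the input. We can enumerate finite sets of consequences of~$\cE$ until we find one
that satisfies~(V2), which is a sentence about~$\sN$.
\end{proof}

\section{Abelian groups and exclusive-or}\label{sec:add}

We now assume that $\cB$ is additive, and that \emph{every sort contains infinitely many irreducible atoms}. It is no
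longer enough to decompose atoms into their arguments. For example, $x=w+f(w)$ determines~$w$, because $f(w)$ is the
greatest atom in the support of~$x$, yet this support may be arbitrarily large. We need a closure operation that
recovers $w$ from~$x$.

A submodule will mean a family of submodules, one for each sort, and linear maps preserve sorts. We write $\Lambda$ for
the ring of the relevant sort; it is always a principal ideal domain. A submodule $X$ of a torsion-free module~$H$ is
\emph{pure} in~$H$ if $nw\in X$ implies $w\in X$ for $w\in H$ and $n\ne0$. The \emph{pure hull} of a set is the least
pure submodule containing it. We write $n\nmid k$ for $k\notin n\Lambda$, also when $n=0$. Fix computable increasing
sequences of finite sets $\Lambda_s(m)\supseteq\{0,1\}$ with union~$\Lambda_s$.

\begin{Def}\label{def:conf}
Consider a torsion-free model of $\cB$ satisfying~(M1). An element $b$ of sort~$s$ is \emph{$m$-tied} to a tuple $\ob z$
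if
\begin{equation}\label{eq:tie}
kb+\sum_jc_jz_j=nw
\end{equation}
for some element $w$ and some $k,n,c_j\in\Lambda_s(m)$ with $n\nmid k$. The sum is over the entries of $\ob z$ of
sort~$s$. We say that $b$ is \emph{tied} to a set $Z$ if it is $m$-tied to a tuple from~$Z$ for some~$m$.

For a finite set $S$ of atoms, let $\Arg S$ be the concatenation of their argument tuples; the order will not matter,
and we also treat it as a set. The set $S$ is \emph{$m$-confined} over~$\ob x$ if $|S|\le m$ and every $b\in S$ is
$m$-tied to the concatenation of $\ob x$, $S\smallsetminus\{b\}$, and $\Arg S$. It is \emph{confined} over a set~$X$ if
it is $m$-confined over a tuple from~$X$ for some~$m$. Equivalently, every $b\in S$ is tied to
$X\cup(S\smallsetminus\{b\})\cup\Arg S$.

In this section, a set $X$ is \emph{closed} if it is a pure submodule, and $S\cup\Arg S\subseteq X$ for every $S$
confined over~$X$.
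\end{Def}

For fixed~$m$, being $m$-tied and being $m$-confined are first-order conditions. If $b\in X$ is an atom, then $\{b\}$ is
confined over~$X$, so closed sets contain the arguments of their atoms.

\begin{Lem}\label{lem:tie}
The following hold in torsion-free modules.
\begin{itemize}
\item[(i)] An element tied to the pure hull of $Z$ is tied to~$Z$.
\item[(ii)] If $Z$ is pure in $H$, and $b\in H$ is not tied to~$Z$, then $b\ne0$, the sum $Z+\Lambda b$ is direct, and
it is pure in~$H$.
\item[(iii)] If $b$ is tied to $Z\cup\{d\}$, and $d$ is not tied to $Z\cup\{b\}$, then $b$ is tied to~$Z$.
\end{itemize}
\end{Lem}
\begin{proof}
For (i), multiply \eqref{eq:tie} by a suitable nonzero scalar; this preserves $n\nmid k$. For~(ii), an equation
$kb+z=nw$ with $z\in Z$ and $w\in H$ implies $n\mid k$. If $n=0$, this gives $k=0$. Otherwise, $w-(k/n)b\in Z$ by purity.
For~(iii), we may assume that $b,d$ have the same sort. Write $kb+cd+z=nw$, where $n\nmid k$ and $z$ is in the span
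of~$Z$. The assumption on $d$ gives $n\mid c$, so $cd$ can be absorbed in the right-hand side.
\end{proof}

We need two facts about~$\sM$. The first bounds the number of confined sets; it matters that the bound is polynomial in
the length of the tuple.

\begin{Lem}\label{lem:count}
There are polynomials $q_m$, computable from~$m$, such that at most $q_m(l)$ sets are $m$-confined over any $l$-tuple
in~$\sM$. No nonempty set is confined over~$\varnothing$ in~$\sM$, and $N$ is closed.
\end{Lem}
\begin{proof}
Order the atoms as in~(M3). Call an atom $b$ an \emph{$n$-leader} of a submodule~$Z$ if, in some element of~$Z$, it is
the greatest atom whose coefficient is not divisible by~$n$.

Suppose that $Z$ has $e$ generators, and fix a sort. Elements with distinct $0$-leaders are linearly independent, so
there are at most $e$ such leaders. For $n\ne0$, elements with increasing $n$-leaders generate a strictly increasing
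chain of submodules of the image of $Z$ in $M/nM$. This image has at most $|\Lambda/n\Lambda|^e$ elements, so there are
at most $e\,|\Lambda/n\Lambda|$ leaders. Summing over all sorts~$s$ and $n\in\Lambda_s(m)$, we get at most $\gamma_me$
leaders for a computable constant~$\gamma_m$.

Let $S=\{b_1>\dots>b_j\}$ be $m$-confined over an $l$-tuple~$\ob x$. Let $Z_i$ be generated by $\ob x$,
$b_1,\dots,b_{i-1}$, and the arguments of these atoms. The atoms $b_{i+1},\dots,b_j$ and the arguments of
$b_i,\dots,b_j$ have supports strictly below~$b_i$. Hence equation~\eqref{eq:tie} for~$b_i$ shows that $b_i$ is an
$n$-leader of~$Z_i$. If $r$ bounds the arities in~$F$, then $Z_i$ has at most $l+m(r+1)$ generators. Choosing
$b_1,b_2,\dots$ successively, we obtain the bound
\[q_m(l)=\bigl(1+\gamma_m(l+m(r+1))\bigr)^m.\]

In particular, $b_1$ is in the support of an entry of~$\ob x$, which is impossible if $\ob x$ is empty. If $\ob x\in N$,
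induction on~$i$ shows that $Z_i\subseteq N$, and that $b_i$ and its arguments are irreducible. Finally, $N$ is pure, as
it is spanned by a subset of a basis.
\end{proof}

\begin{Lem}\label{lem:generic}
For each $m$, each sort~$s$, and each tuple $\ob x\in M$, there is $v\in N$ of sort~$s$ such that
\begin{equation}\label{eq:gen}
\text{for every $S$ that is $m$-confined over $(\ob x,v)$,\quad $v$ is not $m$-tied to $(\ob x,S,\Arg S)$.}
\end{equation}
\end{Lem}
\begin{proof}
Take distinct irreducible atoms $b_1,\dots,b_L$ of sort~$s$, and consider the $2^L$ sums of subsets of them. A set that
is $m$-confined over $(\ob x,v)$ for such a sum~$v$ is $m$-confined over $(\ob x,\ob b)$. Thus there are at most
$q_m(l+L)$ relevant sets~$S$ altogether, where $l$ is the length of~$\ob x$.

For each $S$, the number of choices of the coefficients in~\eqref{eq:tie} is bounded independently of~$L$. Each choice
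gives a condition $kv+z\in nM$ with $z$ fixed and $n\nmid k$. At most one of our sums satisfies it: if $v\ne v'$ both
did, then $k(v-v')\in nM$, whereas $v-v'$ has a coefficient~$\pm1$. The number of sums violating~\eqref{eq:gen} is
therefore bounded by a polynomial in~$L$, and it is less than $2^L$ for large~$L$.
\end{proof}

We take these facts as axioms. From now on, $\rho_f(\ob x)$ denotes the positive existential formula
$\bigvee_l\exists\ob z\,f(\ob x)=l(\ob z)$, where $l$ ranges over the left-hand sides with root~$f$.

\begin{Def}\label{def:U}
The theory $U$, in the language $\Sigma$ with a unary predicate $N$ on each sort, has the following axioms and schemata.
\begin{itemize}
\item[(U1)] $\cB$, (M1), and torsion-freeness of each sort as a $\Lambda_s$-module.
\item[(U2)] At most $q_m(l)$ sets are $m$-confined over any $l$-tuple, and no nonempty set is confined
over~$\varnothing$.
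\item[(U3)] For each $m$, each sort~$s$, and each tuple $\ob x$, some $v\in N$ of sort~$s$ satisfies~\eqref{eq:gen}.
\item[(U4)] $N$ is closed, and for $f\in F$ and $\ob x\in N$, we have $f(\ob x)\in N$ iff $\neg\rho_f(\ob x)$.
\end{itemize}
\end{Def}

The axioms are computable from $(\cB,\cR)$, and they hold in $\langle\sM,N\rangle$. In any model of~$U$, the zero
submodule is closed and contains no atoms. Intersections of closed sets are closed, and by~(U2), the least closed
superset of a countable set is countable.

Next we describe two ways of enlarging a closed set by one generator.

\begin{Lem}\label{lem:step}
Let $\sB\models U$, and let $Y\subseteq B$ be closed.
\begin{itemize}
\item[(i)] If $f\in F$, $\ob a\in Y$, and $d=f(\ob a)\notin Y$, then $d$ is not tied to~$Y$, the set $Y\oplus\Lambda d$ is
closed, and $d$ is its only atom outside~$Y$.
\item[(ii)] If $Y$ is countable and $\sB$ is $\aleph_1$-saturated, then each sort contains $d\in N^\sB$ not tied to~$Y$
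such that $Y\oplus\Lambda d$ is closed and has no atoms outside~$Y$.
\end{itemize}
\end{Lem}
\begin{proof}
We first establish the following property, where in case~(i) we only consider sets $S$ with $d\notin S$:
\begin{equation}\label{eq:loose}
\text{if $S$ is confined over $Y\cup\{d\}$, then $d$ is not tied to $Y\cup S\cup\Arg S$.}
\end{equation}
In case~(i), $S\cup\{d\}$ is not confined over~$Y$, because $d\notin Y$. Every member of~$S$ meets the requirement for
confinement, so $d$ does not, which gives~\eqref{eq:loose}. In case~(ii), condition~\eqref{eq:gen} becomes stronger when
$m$ is increased or $\ob x$ is extended. By (U3) and saturation, some $d\in N^\sB$ satisfies it for all $m$ and all
$\ob x\in Y$, which again gives~\eqref{eq:loose}.

Taking $S=\varnothing$ shows that $d$ is not tied to~$Y$, so $Y'=Y\oplus\Lambda d$ is pure by Lemma~\ref{lem:tie}(ii).
Let $S$ be confined over~$Y'$, hence over $Y\cup\{d\}$. In case~(i), remove $d$ from~$S$; the rest is still confined over
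$Y\cup\{d\}$, as this set contains $d$ and its arguments. By \eqref{eq:loose} and Lemma~\ref{lem:tie}(iii), $S$ is
confined over~$Y$. Thus $S\cup\Arg S\subseteq Y$. This proves that $Y'$ is closed, and applied to singletons it gives
the assertions about atoms.
\end{proof}

Every finite configuration over a closed set can be decomposed into steps of these two kinds.

\begin{Lem}\label{lem:basis}
Let $\sA\models U$, let $X\subseteq A$ be closed, and let $H\supseteq X$ be a submodule finitely generated over~$X$. Let
$S\subseteq H\smallsetminus X$ be a finite set of atoms with $\Arg S\subseteq H$. Then there are nonzero $e_1,\dots,e_j$
such that
\[H=X\oplus\Lambda e_1\oplus\dots\oplus\Lambda e_j,\qquad S\subseteq\{e_1,\dots,e_j\},\]
and the arguments of each $e_i\in S$ belong to $H_{i-1}=X\oplus\Lambda e_1\oplus\dots\oplus\Lambda e_{i-1}$.
\end{Lem}
\begin{proof}
We use induction on~$|S|$. The module $H/X$ is finitely generated and torsion-free, hence free; this settles the case
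$S=\varnothing$. A nonempty $S$ is not confined over~$X$, so some $b\in S$ is not tied to
$Z=X\cup(S\smallsetminus\{b\})\cup\Arg S$. Let $H'$ be the pure hull of $Z$ in~$H$. It is finitely generated over~$X$,
and the induction hypothesis applies to $H'$ and $S\smallsetminus\{b\}$. By Lemma~\ref{lem:tie}, $H'\oplus\Lambda b$ is
pure in~$H$. Append $b$ to the sequence obtained for~$H'$, followed by lifts of a basis of $H/(H'\oplus\Lambda b)$.
\end{proof}

A \emph{homomorphism} from a submodule $X\subseteq A$ to~$\sB$ is a linear map $h$ such that
$h(f(\ob a))=f(h(\ob a))$ whenever $f\in F$ and $\ob a,f(\ob a)\in X$. An \emph{isomorphism} is a bijective homomorphism
whose inverse is a homomorphism.

\begin{Lem}\label{lem:pos}
Let $\sA,\sB\models U$, let $X\subseteq A$ be closed, and let $h\colon X\to B$ be a homomorphism. If $\varphi$ is a
positive existential $\Sigma$-formula and $\ob a\in X$, then $\sA\models\varphi(\ob a)$ implies
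$\sB\models\varphi(h(\ob a))$.
\end{Lem}
\begin{proof}
We may assume that $\varphi$ is an existentially quantified conjunction of equations. Fix witnesses in~$\sA$. Let $H$ be
generated by $X$ and the values of all subterms, and let $S$ consist of the values outside~$X$ of subterms with root
in~$F$. Take $e_1,\dots,e_j$ from Lemma~\ref{lem:basis}. Extend $h$ linearly to~$H$ by putting successively
$h(e_i)=f(h(\ob c))$ if $e_i=f(\ob c)\in S$, and $h(e_i)=0$ if $e_i\notin S$. Since atoms in $X$ have their arguments
in~$X$, the extension respects every operation occurring in the equations. It thus maps the witnesses in~$\sA$ to
witnesses in~$\sB$.
\end{proof}

\begin{Lem}\label{lem:ext2}
Let $\sA,\sB\models U$, where $\sB$ is $\aleph_1$-saturated. Let $X\subseteq C\subseteq A$ and $Y\subseteq B$ be
countable closed sets. Every isomorphism $h\colon X\to Y$ extends to an isomorphism of $C$ onto a closed subset of~$B$.
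If $C\subseteq N^\sA$ and $Y\subseteq N^\sB$, this subset can be chosen inside~$N^\sB$.
\end{Lem}
\begin{proof}
We call the situation in the last sentence the \emph{irreducible case}.

\emph{Step 1: finite configurations.}
Let $H\subseteq C$ and $S$ be as in Lemma~\ref{lem:basis}. We construct an injective linear $g\colon H\to B$
extending~$h$ such that:
\begin{itemize}
\item[(a)] $g(f(\ob a))=f(g(\ob a))$ whenever $f(\ob a)\in S$;
\item[(b)] $g[H]$ is closed, and $g^{-1}\colon g[H]\to A$ is a homomorphism;
\item[(c)] $g[H]\subseteq N^\sB$ in the irreducible case.
\end{itemize}
Assume that $g$ has been defined on $H_{i-1}$ with these properties, and put $Y'=g[H_{i-1}]$. If $e_i\notin S$, let
$g(e_i)$ be an element of the same sort given by Lemma~\ref{lem:step}(ii) for~$Y'$. The image acquires no new atoms, so
the properties are preserved.

If $e_i=f(\ob a)\in S$, put $g(e_i)=d=f(g(\ob a))$. We have $d\notin Y'$, since otherwise (b) would give
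$e_i=g^{-1}(d)\in H_{i-1}$. By Lemma~\ref{lem:step}(i), the extension is injective and its image is closed. The only new
atom is~$d$, so the inverse is still a homomorphism. In the irreducible case, (U4) gives $\sA\models\neg\rho_f(\ob a)$.
Lemma~\ref{lem:pos}, applied to $g^{-1}$ on~$Y'$, yields $\sB\models\neg\rho_f(g(\ob a))$. Hence $d\in N^\sB$ by~(U4).

\emph{Step 2: compactness.}
Consider the following first-order conditions on variables $y_c$, $c\in C$, with parameters from~$Y$:
\begin{itemize}
\item[(1)] the map $c\mapsto y_c$ is an injective homomorphism extending~$h$;
\item[(2)] $y_c\notin nB$ whenever $n\ne0$ and $c\notin nA$;
\item[(3)] for each $m$ and $\ob c\in C$, the number of sets $m$-confined over $y_{\ob c}$ is at most the number of sets
$m$-confined over $\ob c$ in~$\sA$, which is finite by~(U2);
\item[(4)] $y_c\in N^\sB$, in the irreducible case.
\end{itemize}
Given finitely many of them, let $H$ be generated by $X$ and the indices that they mention. Let $S$ consist of the atoms
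$c\notin X$ for which they include an equation $y_c=f(y_{\ob a})$ with $f\in F$. Take $g$ from Step~1, and put
$y_c=g(c)$. The chosen instances of (1) and~(4) hold, and those of~(2) hold because $g[H]$ is pure.

For~(3), any set that is $m$-confined over $g(\ob c)$ lies in the closed set $g[H]$, together with its arguments. So do
the witnesses $w$ in~\eqref{eq:tie}, by purity; we take $w=0$ when $n=0$. The injective homomorphism $g^{-1}$ therefore
maps these sets injectively to sets $m$-confined over~$\ob c$. Thus the conditions are finitely satisfiable, and by
saturation they are all satisfied by some map $G\colon c\mapsto y_c$.

\emph{Step 3: the image is closed.}
If $G(c)=nw$ with $n\ne0$, then (2) and the purity of~$C$ give $c=nc'$ with $c'\in C$, whence $w=G(c')$. Thus $G[C]$ is
pure. Since $C$ is closed, the argument just used for $g^{-1}$ shows that $G$ maps the sets $m$-confined over
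$\ob c\in C$ injectively to sets $m$-confined over $G(\ob c)$. By~(3), there are no other sets $m$-confined
over~$G(\ob c)$. Hence $G[C]$ is closed.

In particular, if $G(c)$ is an atom, then the confined set $\{G(c)\}$ is the image of a set of atoms, so $c$ is an atom.
Its arguments are in~$C$, and $G$ is an injective homomorphism. By~(M1), it follows that $G^{-1}$ is a homomorphism as
well.
\end{proof}

The \emph{induced structure} on~$N$ has, for each $\Sigma$-formula~$\varphi(\ob x)$, a predicate for the set
$\{\ob a\in N:\sM\models\varphi(\ob a)\}$. We define the induced structure on $N^\sA$ for $\sA\models U$ in the same way.

\begin{Thm}\label{thm:U}
The induced structures on $N^\sA$, for $\sA\models U$, are all elementarily equivalent. Their theory is decidable,
uniformly in $(\cB,\cR)$.
\end{Thm}
\begin{proof}
Let $\sA,\sB\models U$; we may assume that both are $\aleph_1$-saturated. The family of isomorphisms between their
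countable closed subsets contains the map between the zero submodules. Its members preserve unnested atomic
$\Sigma$-formulas in both directions, and it has the back-and-forth property by Lemma~\ref{lem:ext2}. Thus its members
preserve all $\Sigma$-formulas.

The members with domain in $N^\sA$ and range in $N^\sB$ are therefore partial isomorphisms of the induced structures.
Since $N^\sA$ and $N^\sB$ are closed, the irreducible case of Lemma~\ref{lem:ext2} shows that these members form a
back-and-forth system between the induced structures. This proves elementary equivalence.

A sentence about the induced structure translates effectively to the language of~$U$. By the completeness theorem, $U$
proves or refutes the translation, and proof search determines which.
\end{proof}

\begin{Thm}\label{thm:add}
Let $(\cB,\cR)$ be a finite variant presentation over an additive base, with infinitely many irreducible atoms in each
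sort. Then the first-order theory of $T(\Sigma)/\cE$ is decidable, uniformly in $(\cB,\cR)$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:interp}, the algebra is definable in the induced structure on~$N$, so Theorem~\ref{thm:U} applies. The
sets $V_f$ can be found as in the proof of Theorem~\ref{thm:perm}.
\end{proof}

\section{Applications}\label{sec:appl}

Let $\cE_0$ be a one-sorted theory in a finite signature~$\Sigma_0$, given by a finite rewrite system $\cR_0$ that is
convergent and has the finite variant property modulo a possibly empty set of equations $f(\ob x)=f(\pi\ob x)$. We will
only use the variants of the terms $f(\ob x)$.

Examples include all \emph{subterm convergent} systems~\cite{ac}, in which each right-hand side is a proper subterm of
the left-hand side or an irreducible ground term. For these, at most one step at the root normalizes a term with
irreducible arguments. The usual theories of pairing, symmetric and asymmetric encryption, signatures, and hashing are
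of this kind.

The assumptions on $\cE_0$ survive the addition of function symbols without equations, as maximal subterms headed by the
new symbols can be treated as variables. This allows us to pass from initial algebras to free algebras.

\begin{Cor}\label{cor:free}
Every free $\cE_0$-algebra of finite or countable rank has a decidable and stable theory.
\end{Cor}
\begin{proof}
For finite rank, add constants for the generators and apply Theorem~\ref{thm:perm}. For countably infinite rank, we may
assume that $\cE_0$ has a nontrivial model, and that $\Sigma_0$ has a constant, by naming one generator if necessary.

Let $x_0,x_1,\dots$ be free generators. The subalgebra generated by $x_0,\dots,x_{i-1}$ has at least $i+1$ elements. Fix
an enumeration of the whole algebra, and let $a_i$ be the first element of this subalgebra different from
$a_0,\dots,a_{i-1}$. Every element occurs exactly once as an~$a_i$, so $\nu(a_i)=x_i$ defines a unary operation. A
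homomorphism into any $\cE_0$-algebra with an extra unary operation exists and is unique, by recursion on~$i$. The
expansion by~$\nu$ is thus the initial $\cE_0$-algebra in the signature $\Sigma_0\cup\{\nu\}$, and
Theorem~\ref{thm:perm} applies to it.
\end{proof}

\begin{Rem}
Take fully symmetric $j$-ary symbols $s_j$ for $j\le k$, with the rules $s_j(x,x,\ob y)\to s_{j-1}(x,\ob y)$ for
$j\ge2$. The normal forms correspond to the sets hereditarily of size at most~$k$, and membership is the relation of
being an argument. Thus Theorem~\ref{thm:T} contains the decidability and stability results of~\cite{jerabek}, though not
the complexity bounds proved there.
\end{Rem}

For cryptographic messages, extend $\cE_0$ to a one-sorted theory $\cE_1$ with new symbols
$\oplus,0,\cdot,{}^{-1},1,\exp$. The new axioms say that $\oplus,0$ form an abelian group with $x\oplus x=0$, that
$\cdot,{}^{-1},1$ form an abelian group, and that
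\[\exp(\exp(x,y),z)=\exp(x,y\cdot z),\qquad\exp(x,1)=x.\]
The \emph{Dolev--Yao algebra} over a set of names is the free $\cE_1$-algebra on that set.

\begin{Cor}\label{cor:dy}
The Dolev--Yao algebra over any finite or countable set of names has a decidable first-order theory. The same holds if
we add a unary symbol $\eta$ with $\eta(x\oplus y)=\eta(x)\oplus\eta(y)$.
\end{Cor}
\begin{proof}
Adding constants or a symbol $\nu$ to~$\Sigma_0$ as in Corollary~\ref{cor:free}, we reduce to the initial algebra. We
present it with two sorts. Put $\Lambda_1=\mathbb F_2$ (or $\mathbb F_2[\eta]$) and $\Lambda_2=\mathbb Z$. The free
symbols are those of~$\Sigma_0$, on sort~$1$, together with $\alpha\colon1\to2$, $\beta\colon2\to1$, and
$\pow\colon1\times2\to1$. The rules are those of $\cR_0$ and
\[\beta(\alpha(x))\to x,\quad\alpha(\beta(y))\to y,\quad\pow(x,0)\to x,\quad\pow(\pow(x,y),z)\to\pow(x,y+z).\]
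In a model of the resulting theory~$\cE$, the maps $\alpha$ and $\beta$ are inverse bijections. Transporting the group of
sort~$2$ along them, and putting $\exp(x,y)=\pow(x,\alpha(y))$, gives an equivalence between the categories of models of
$\cE$ and of~$\cE_1$. So the initial $\cE_1$-algebra is definable in $T(\Sigma)/\cE$.

To verify (V1) and (V2), we define operations on the submodule $N$, whose sorts we denote $N_1$ and~$N_2$.
\begin{itemize}
\item Let $W$ be the set of elements of $N_1$ that are not atoms with root in~$\Sigma_0$. By (M1) and~(M3), $N_1$ is the
set of $\cR_0$-normal forms of $\Sigma_0$-terms with variables from~$W$, up to permutations of arguments. Interpret
$\Sigma_0$ by normalization. This makes $N_1$ the free $\cE_0$-algebra on~$W$.
\item Let $\alpha$ map an atom $\beta(b)$ to~$b$, and any other $a\in N_1$ to the atom $\alpha(a)$. Define $\beta$
symmetrically. These maps are inverse to each other.
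\item Write $a\in N_1$ as $\pow(a_0,b_0)$ if it is an atom of this form, and put $a_0=a$, $b_0=0$ otherwise. In both
cases, $a_0$ is not a $\pow$-atom. Let $\pow$ map $(a,b)$ to $a_0$ if $b_0+b=0$, and to the atom $\pow(a_0,b_0+b)$
otherwise. This is an action of the group~$N_2$.
\end{itemize}
These operations witness~(V2). For $\Sigma_0$ we use the variants of~$\cR_0$. For the other symbols we use the trivial
identities $f(\ob x)=f(\ob x)$, the four displayed rules, and $\pow(\pow(x,y),-y)=x$. By induction on terms, every
$\cE$-class meets~$N$. Moreover, we have made $N$ a model of~$\cE$ in which every irreducible element evaluates to
itself. Distinct irreducible elements are thus inequivalent, which proves~(V1).

Finally, $\alpha(0)$ is irreducible, and the atoms $b_n=\beta(n\,\alpha(0))$, $n\ge2$, are distinct and irreducible. So
are the atoms $\alpha(b_2+b_n)$, $n\ge3$. All assumptions of Theorem~\ref{thm:add} are met.
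\end{proof}

The simplest instance of Theorem~\ref{thm:add} is a familiar structure. Let $V_\omega$ be the set of hereditarily finite
sets, $\triangle$ symmetric difference, and $\oplus$ bitwise exclusive-or.

\begin{Cor}\label{cor:xor}
The structures $\langle V_\omega,\triangle,x\mapsto\{x\}\rangle$ and $\langle\mathbb N,\oplus,2^x\rangle$ have a
decidable first-order theory.
\end{Cor}
\begin{proof}
They are isomorphic by Ackermann's coding~\cite{ackermann}. The singletons form a basis of the $\mathbb F_2$-vector space
$\langle V_\omega,\triangle\rangle$. By $\in$-recursion, the first structure is therefore initial among
$\mathbb F_2$-vector spaces with a unary operation. Apply Theorem~\ref{thm:add} with $\cR=\varnothing$.
\end{proof}

With union in place of symmetric difference, membership is definable by $\{x\}\cup y=y$, and the theory is undecidable.

\section{Conclusion}

The finite variant property, which is mostly used to solve equations, suffices to decide all first-order sentences about
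the initial algebra when the background axioms are permutative. The same holds over the additive bases of
Definition~\ref{def:base}, for presentations in the sense of Definition~\ref{def:fv} whose normal forms have infinite
rank. We have not treated rules with a group operation at the root of the left-hand side.

Our algorithms work by proof search, and we have not bounded their running time. An elementary bound is impossible as
soon as a pairing function is definable in an infinite algebra, by the lower bound of Ferrante and Rackoff~\cite{fr}. We
do not know whether a tower of exponentials of height linear in the length of the sentence suffices for every fixed
presentation.

\end{document}
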